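\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ao}{\mathcal{A}^{\circ}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}^{\circ}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbf{Z}}
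\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hpic}{\widehat{\pic}}

\begin{document}

\title{Injectivity of arithmetic class invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider an abelian variety $A$ over the fraction field $K$ of a Dedekind
ring $R$. Write $A^t$ for its dual, $\A$ for its N\'eron model over
$S=\Spec R$, and $\Ao$ for the identity component of $\A$. Dividing a point
of $A^t(K)$ by an integer $m\geq1$ produces a torsor, whose Galois module
structure is recorded by the \emph{class-invariant homomorphism}
\[
\psi_m:A^t(K)\longrightarrow\pic(\Ao[m]).
\]
This map was defined by Taylor \cite{T} in the case of good reduction, and
rests on a construction of Waterhouse \cite{Wa}. Gillibert \cite{G1,G2}
extended it to semi-stable reduction. It loses information: if $A$ is an
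elliptic curve and $m$ is prime to $6$, it kills every torsion point. For
good reduction this is due to Srivastav and Taylor \cite{ST}, Agboola
\cite{A2} and Pappas \cite{Pa}. For semi-stable reduction and excellent $R$
it is \cite[Th\'eor\`eme 1.1]{G2}.

Suppose that $R$ is the ring of integers of a number field $K$. Agboola and
Pappas \cite{AP} refined the class invariant by placing metrics at a finite
set $\Sg$ of places. This gives homomorphisms
$\hat\psi_m:A^t(K)\to\hpic(\Ao[m])$ and, for each prime $\ell$,
\[
\hat\Psi_\ell=\varprojlim\hat\psi_{\ell^n}:
A^t(K)\otimes\Z_\ell\longrightarrow\varprojlim\hpic(\Ao[\ell^n]).
\]
The best injectivity result known to us is \cite[Th\'eor\`eme 1.3]{G2},
which is deduced from \cite[Theorems 1.2 and 6.4]{AP}. It assumes that $A$
is semi-stable and that $\Sg$ consists of all archimedean places and all
places of bad reduction. It asserts that $\hat\Psi_\ell$ is injective modulo
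torsion, and that it is injective provided $A$ has good reduction above
$\ell$ and $\ell\nmid6\disc(K/\Q)$.

Our main result removes all these restrictions, and needs only one metric.

\begin{thm}\label{main}
Let $A$ be any abelian variety over a number field $K$, and suppose that
$\Sg$ contains at least one archimedean place. Then $\hat\Psi_\ell$ is
injective for every prime $\ell$.
\end{thm}

\begin{rmq}
The remaining hypothesis is necessary. Take an elliptic curve with good
reduction everywhere and a rational point $P$ of prime order $\ell\geq5$.
The metrics at finite places are then determined by the integral structure.
So if $\Sg$ has no archimedean place, the vanishing theorem recalled above
gives $\hat\Psi_\ell(P)=0$.
\end{rmq}

Theorem \ref{main} follows from a statement at finite level which is uniform
in $m$, involves no integral model, and applies to all torsors. For an
archimedean place $v$, let $\hpic_v(A[m])$ be the group of isometry classes
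of line bundles on the finite $K$-scheme $A[m]$ with a metric at $v$. There
is a natural homomorphism (see \S\ref{metrics})
\[
\hat\pi_{m,v}:H^1(K,A^t[m])\longrightarrow\hpic_v(A[m]).
\]

\begin{thm}\label{finite}
Let $A$ be an abelian variety over a number field $K$. There is an integer
$d\geq1$ such that, for every $m\geq1$ and every archimedean place $v$, the
kernel of $\hat\pi_{m,v}$ lies in the image of $H^1(K,A^t[\gcd(m,d)])$.
Consequently, if $\Sg$ contains an archimedean place, then
\begin{equation}\label{kernel}
mA^t(K)\ \subseteq\ \ker\hat\psi_m\ \subseteq\ \frac{m}{\gcd(m,d)}\,A^t(K)
\qquad\text{for all } m\geq1.
\end{equation}
\end{thm}

In particular $\ker\hat\psi_m=mA^t(K)$ whenever $m$ is prime to $d$. One
might hope for this equality for all $m$, or at least for an absolute
constant $d$. Both are false, already for elliptic curves, but for these the
degree of $K$ suffices to control $d$.

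\begin{thm}\label{elliptic}
Let $\Sg$ contain all archimedean places and all places of bad reduction.
\begin{enumerate}
\item[(a)] For elliptic curves, \eqref{kernel} holds with an integer $d$
depending only on $[K:\Q]$.
\item[(b)] For every prime power $q\geq3$ there are a number field $K$, a
semi-stable elliptic curve $E/K$ and a point $P\in E(K)$ such that
$\hat\psi_{q^2}(P)=0$ and $P$ has order $q$ in $E(K)/q^2E(K)$. For this
curve, any $d$ satisfying \eqref{kernel} is divisible by $q$.
\end{enumerate}
\end{thm}

We also give a complement to the vanishing theorem. The construction of
\cite{G2} depends on a pair $\Gamma,\Gamma'$ of orthogonal subgroups of the
component groups (see \S\ref{biext}), and vanishing is proved there when
$\Gamma=0$ or $\Gamma'=0$.

\begin{thm}\label{vanish}
Let $\E$ be the N\'eron model of an elliptic curve with arbitrary reduction,
over an arbitrary Dedekind ring. Let $m$ be prime to $6$, and assume that
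$\gcd(m,|\Gamma_w|,|\Gamma'_w|)=1$ at each closed point $w$ of $S$. Then
$\psi_m:\E^{t,\Gamma'}(S)\to\pic(\E^\Gamma[m])$ kills the torsion points.
\end{thm}

The condition on $\Gamma$ and $\Gamma'$ cannot be omitted (Example
\ref{five}).

Here is the idea of the proof of Theorem \ref{finite}. A trivialisation of
norm one at $v$ yields algebraic numbers all of whose conjugates over $K$
lie on the unit circle. Any Galois element fixing all such numbers must have
a fixed point on the torsor. Using Zhang's equidistribution theorem \cite{Z}
and Pink's theorem on minuscule weights \cite{Pi}, we show that one of these
elements has no eigenvalue $1$ on the Tate module. This element is what
allows us to detect torsion points.

\begin{rmq}
We do not address the question, raised in the introduction of \cite{G2}, of
injectivity on points of infinite order when all metrics are forgotten. Nor
do we claim any uniformity of $d$ in dimension greater than one.
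\end{rmq}

\section{Class invariants and metrics}

\subsection{Biextensions}\label{biext}
Let $\Phi$ and $\Phi'$ be the component groups of the N\'eron models $\A$
and $\A^t$. Let $\Gamma\subseteq\Phi$ and $\Gamma'\subseteq\Phi'$ be
orthogonal under Grothendieck's pairing, and let $\A^\Gamma$ and
$\A^{t,\Gamma'}$ be the corresponding open subgroups. The Poincar\'e
biextension extends uniquely to a biextension $W$ of
$(\A^\Gamma,\A^{t,\Gamma'})$ by $\gm$ \cite[VIII, 7.1 and 7.2]{SGA}; this
requires no hypothesis on the reduction. We write $\Pc$ for the line bundle
underlying $W$.

A point $P\in\A^{t,\Gamma'}(S)$ gives an extension
$\Omega_P=(\mathrm{id}\times P)^*W$ of $\A^\Gamma$ by $\gm$. We define
$\psi_m(P)$ as the class of the $\gm$-torsor $\Omega_P$ on $\A^\Gamma[m]$.
By \cite{A1} and \cite[Remarque 3.4]{G2}, this agrees with the earlier
definitions where they apply. Outside \S\ref{annul} we take $\Gamma=0$ and
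$\Gamma'=\Phi'$, so that $\A^{t,\Gamma'}(S)=A^t(K)$, and $R$ is the ring of
integers of a number field. We put $G_K=\Gal(\Kb/K)$.

\subsection{The metrised Picard invariant}\label{metrics}
Let $\Omega$ be a commutative extension of $A[m]$ by $\gm$ over $K$, written
multiplicatively. Choose a homomorphism
$\lambda:A[m](\Kb)\to\Omega(\Kb)$ which splits it, and set
\begin{equation}\label{cocycle}
\kappa(\sigma)(x)=\sigma(\lambda(\sigma^{-1}x))/\lambda(x)
\qquad(\sigma\in G_K).
\end{equation}
Then $\kappa$ is a cocycle with values in $\Hom(A[m],\mu_m)=A^t[m]$, and
$\Omega\mapsto[\kappa]$ is Waterhouse's isomorphism
$\Ext^1(A[m],\gm)\simeq H^1(K,A^t[m])$ \cite[Theorem $2'$]{Wa}. Up to a
sign, which plays no role here, it sends the restriction of $\Omega_P$ to
the Kummer class $\partial_m(P)$ (see \cite[Lemme 3.3]{G2}).

At each place $v$, the line bundle attached to $\Omega$ has a unique metric
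for which the torsion points of $\Omega(\Kb_v)$ have norm $1$. This is the
metric of \cite[\S4]{G2}, and it defines $\hat\pi_{m,v}$. The class
$\hat\psi_m(P)$ is $\psi_m(P)$ together with these metrics for $v\in\Sg$.
Restricting to the generic fibre and keeping only one metric, we obtain
\begin{equation}\label{forget}
\hat\psi_m(P)=0\ \Longrightarrow\ \hat\pi_{m,v}(\partial_m(P))=0
\qquad(v\in\Sg).
\end{equation}
The extension $\Omega_{mP}\simeq[m]^*\Omega_P$ splits over $\Ao[m]$, so
$\hat\psi_m$ kills $mA^t(K)$.

\subsection{Trivialisations of norm one}
Let $M$ be a finite $G_K$-module and $N$ a closed normal subgroup of $G_K$.
We call a class $[\kappa]\in H^1(K,M)$ \emph{pointwise trivial on $N$} if
\[
\kappa(\sigma)\in(\sigma-1)M\qquad\text{for all }\sigma\in N.
\]
This does not depend on the cocycle chosen, and it passes to the primary
components of $M$. Conditions of this kind are familiar from the study of
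local-global divisibility \cite{DZ}.

A trivialisation over $K$ of the line bundle attached to $\Omega$ is the
same as a $G_K$-equivariant set-theoretic section
$s:A[m](\Kb)\to\Omega(\Kb)$. Given one, we write
\[
s(x)=u(x)\lambda(x),\qquad u(x)\in\Kb^{\times}.
\]

\begin{lem}\label{fixed}
If $\sigma\in G_K$ fixes $\mu_m$ and all the $u(x)$, then
$\kappa(\sigma)\in(\sigma-1)A^t[m]$.
\end{lem}

\begin{proof}
If $\sigma x=x$, then $\sigma$ fixes $s(x)$ and $u(x)$, hence $\lambda(x)$,
so $\kappa(\sigma)(x)=1$. Thus the character $\kappa(\sigma)$ is trivial on
the kernel of $\sigma^{-1}-1$, and is of the form
$\chi\circ(\sigma^{-1}-1)$ with $\chi\in\Hom(A[m],\mu_m)$. As $\sigma$
fixes $\mu_m$, this is $(\sigma-1)\chi$.
\end{proof}

\begin{ntt}\label{Nv}
Given an archimedean place $v$, embed $\Kb$ in $\CC$ so as to induce $v$ on
$K$. Put
\[
C_v=\{u\in\Kb:\ |\tau u|=1\text{ for all }\tau\in G_K\},
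\]
and let $N_v$ be the subgroup of $G_K$ fixing every element of $C_v$. It is
closed and normal, and it fixes all roots of unity.
\end{ntt}

\begin{prop}\label{oneplace}
If $\hat\pi_{m,v}(\xi)=0$, then $\xi$ is pointwise trivial on $N_v$.
\end{prop}

\begin{proof}
Let $\Omega$ correspond to $\xi$, and let $s$ be a trivialisation of norm
$1$ at $v$. For $\tau\in G_K$ we have
$s(\tau x)=\tau(u(x))\,\tau(\lambda(x))$. Both $s(\tau x)$ and the torsion
point $\tau(\lambda(x))$ have norm $1$. Hence $u(x)\in C_v$, and Lemma
\ref{fixed} applies.
\end{proof}

With all the metrics and the integral structure, one obtains a larger group.

\begin{prop}\label{allplaces}
Suppose that $\Sg$ contains all archimedean places and all places of bad
reduction. If $m$ is a power of $\ell$ and $\hat\psi_m(P)=0$, then
$\partial_m(P)$ is pointwise trivial on $\Gal(\Kb/K(\mu_{\ell^\infty}))$.
\end{prop}

\begin{proof}
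Let $s$ be a trivialisation over $\Ao[m]$ with norm $1$ at $\Sg$. As above,
$u(x)$ has absolute value $1$ at every place over $\Sg$. Away from $\Sg$ the
groups $\Ao[m]$ and $\Omega_P[m]$ are finite. So $x$, $\lambda(x)$ and
$s(x)$ are integral points there, and $u(x)$ is a unit. By Kronecker's
theorem $u(x)$ is a root of unity, so $s(x)$ is torsion. The $\ell$-primary
components of the $s(x)$ form another equivariant section, for which
$u(x)\in\mu_{\ell^\infty}$. Apply Lemma \ref{fixed} to that section.
\end{proof}

\section{The Galois action on torsion points}

In this section $B$ is an abelian variety over the number field $K$; later
it will be $A^t$. We write $\rho_\ell$ for the representation of $G_K$ on
$T_\ell B$, and we keep Notation \ref{Nv}.

\subsection{A finiteness result}
We use the following case of \cite[Theorem 1.1]{Z}. Let $X$ be an abelian
variety over a number field $L\subset\CC$, and let $(x_n)$ be a sequence of
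torsion points. Suppose that no torsion translate of a proper abelian
subvariety of $X_{\CC}$ contains an infinite subsequence. Then the
$G_L$-orbits of the $x_n$ are equidistributed in $X(\CC)$ for the Haar
measure. In particular their union is dense.

The next proof adapts Zhang's application of this theorem to torsion points
over totally real fields.

\begin{prop}\label{torsion}
An open subgroup $N'$ of $N_v$ fixes only finitely many torsion points of
$B(\Kb)$.
\end{prop}

\begin{proof}
Choose a finite Galois extension $L$ of $\Q$ containing $K$, with
$N_v\cap G_L\subseteq N'$. Let $c$ be complex conjugation. For $\tau\in G_L$
the element $\tau^{-1}c\tau c$ lies in $G_L$. It fixes $C_v$ pointwise,
because $\tau$ preserves the multiplicative group $C_v$ and $c$ acts on this
group by inversion. So it lies in $N'$.

Let $B^c/L$ be the conjugate of $B_L$ by $c$. The graph $Z$ of the
antiholomorphic isomorphism $c:B(\CC)\to B^c(\CC)$ is a closed subgroup of
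$(B\times B^c)(\CC)$, and its Lie algebra contains no complex line. Let $Y$
be the group of points $(x,cx)$, where $x$ runs over the torsion points
fixed by $N'$. For such an $x$ and $\tau\in G_L$, the equality
$\tau^{-1}c\tau c\,x=x$ reads $\tau(cx)=c(\tau x)$. Thus the $G_L$-orbit of
each point of $Y$ lies in $Z$.

Suppose that $Y$ is infinite. Let $X$ be an abelian subvariety of
$(B\times B^c)_{\Kb}$ of least dimension such that $X\cap Y$ is infinite.
Since $Y$ is a group, a translate of a proper abelian subvariety of $X$
contains only finitely many points of $Y$. So Zhang's theorem applies to any
sequence of distinct points of $X\cap Y$, over a finite extension of $L$
where $X$ is defined. It gives $X(\CC)\subseteq Z$. This forces $X=0$, a
contradiction.
\end{proof}

\subsection{Elements without fixed vectors}
Let $V=T_\ell B\otimes\overline\Q_\ell$, and let $\mathbf G$ be the identity
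component of the Zariski closure of $\rho_\ell(G_K)$ in $\GL(V)$. It is
reductive by \cite{F}. Write its Lie algebra as
$\mathfrak c\oplus\bigoplus_i\mathfrak g_i$, with $\mathfrak c$ central and
the $\mathfrak g_i$ simple. Each simple summand of $V$ has the form
\begin{equation}\label{tensor}
\chi\otimes\bigotimes_iV_i,
\end{equation}
where $\chi$ is a character of $\mathfrak c$ and $V_i$ is a simple
$\mathfrak g_i$-module. Pink \cite[Corollary 5.11]{Pi} proved that each
$V_i$ is either trivial or minuscule. The weights of a minuscule module form
a single orbit under the Weyl group, so a non-trivial $V_i$ has no zero
weight.

\begin{prop}\label{regular}
For every prime $\ell$ there is $\sigma_0\in N_v$ with
$\det(\rho_\ell(\sigma_0)-1)\neq0$.
\end{prop}

\begin{proof}
Let $\mathbf H$ be the identity component of the Zariski closure of
$\rho_\ell(N_v)$. The group $N'=N_v\cap\rho_\ell^{-1}(\mathbf H)$ is open in
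$N_v$, and its image is Zariski dense in $\mathbf H$. By Proposition
\ref{torsion} it fixes no non-zero element of $T_\ell B$. Hence
$V^{\mathbf H}=0$.

Since $\mathbf H$ is normal in $\mathbf G$, its Lie algebra is
$\mathfrak c'\oplus\bigoplus_{i\in I}\mathfrak g_i$ for some
$\mathfrak c'\subseteq\mathfrak c$ and some set $I$. Let $\mathbf T$ be a
maximal torus of $\mathbf H$, and suppose that it has the weight zero on a
summand \eqref{tensor}. Then $\chi$ vanishes on $\mathfrak c'$, and each
$V_i$ with $i\in I$ has a zero weight, hence is trivial. So $\mathbf H$ acts
trivially on this summand, which is impossible.

It follows that $g\mapsto\det(g-1)$ is not identically zero on $\mathbf T$.
It is therefore not identically zero on the dense subset $\rho_\ell(N')$ of
$\mathbf H$.
\end{proof}

\subsection{Homotheties and cohomology}
We shall need the following theorem of Serre, proved in
\cite[Th\'eor\`eme 3]{Wi}.

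\begin{thm}[Serre]\label{serre}
There is an integer $e\geq1$ such that, for every prime $\ell$, the group
$\rho_\ell(G_K)$ contains the homotheties $b^e$ for all $b\in\Z_\ell^\times$.
\end{thm}

The next lemma is a variant of Sah's classical argument on central elements.
Note that the homothety need not come from $N$.

\begin{lem}\label{cohom}
Let $N$ be a closed normal subgroup of $G_K$, let $M=B[\ell^n]$, and let
$\xi\in H^1(K,M)$ be pointwise trivial on $N$. Suppose that $h\in G_K$ acts
on $T_\ell B$ as a scalar $a$.
\begin{enumerate}
\item[(i)] If $a\not\equiv1\pmod\ell$ and $M^N=0$, then $\xi=0$.
\item[(ii)] For any $\sigma_0\in N$, the class $\xi$ is represented by a
cocycle whose values are killed by $(a-1)\det(\rho_\ell(\sigma_0)-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ represent $\xi$. For $\sigma\in N$ write $\sigma h=h\sigma\nu$.
Then $\nu$ lies in $N$ and acts trivially on $M$, so $\kappa(\nu)=0$. Hence
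$\kappa(\sigma h)=\kappa(h\sigma)$, that is,
$(a-1)\kappa(\sigma)=(\sigma-1)\kappa(h)$. Thus the cocycle
\[
\kappa'(\tau)=(a-1)\kappa(\tau)-(\tau-1)\kappa(h)\qquad(\tau\in G_K)
\]
vanishes on $N$. As $N$ is normal, $\kappa'$ takes its values in $M^N$. This
proves (i).

For (ii), change $\kappa$ by a coboundary at the outset so that
$\kappa(\sigma_0)=0$. Then $\kappa'(\sigma_0)=0$ shows that $\sigma_0$ fixes
$\kappa(h)$. It also fixes every $\kappa'(\tau)$. Now
$\det(\rho_\ell(\sigma_0)-1)$ kills every element of $M$ fixed by
$\sigma_0$. So it kills
$(a-1)\kappa(\tau)=\kappa'(\tau)+(\tau-1)\kappa(h)$.
\end{proof}

\section{Galois images of elliptic curves}

The three lemmas of this section are used only for Theorem \ref{elliptic}.

\subsection{Uniformity in the degree}
Fix $D\geq1$. In the next two lemmas $E$ is any elliptic curve over a number
field $K$ of degree at most $D$, and
$G=\rho_\ell(G_K)\subseteq\GL_2(\Z_\ell)$. The analysis in the first is of
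the kind carried out by Lawson and Wuthrich \cite{LW}.

\begin{lem}\label{large}
If $\ell$ is large enough in terms of $D$, then $H^1(G,E[\ell^n])=0$ for all
$n$.
\end{lem}

\begin{proof}
Assume $\ell\geq5$. By d\'evissage, it suffices to bound $\ell$ when
$H^1(G,M)\neq0$ for some composition factor $M$ of $E[\ell]$.

If $g\in G$ is congruent to $-1$ modulo $\ell$, then $G$ contains
$-1=\lim g^{\ell^i}$, and $H^1(G,M)=0$. So the image of $G$ modulo $\ell$
does not contain $\SL_2(\Z/\ell)$. By \cite[Proposition 15]{Se}, it has order
prime to $\ell$ or lies in a Borel subgroup. In both cases $G$ has a normal
pro-$\ell$ subgroup $U$ of index prime to $\ell$. It acts trivially on $M$,
and $H^1(G,M)$ is the group of continuous $G$-equivariant homomorphisms
$U\to M$. The graded pieces of the congruence filtration of $U$ embed
equivariantly in $\End(E[\ell])$. Hence $M$ is a composition factor of
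$\End(E[\ell])$.

Suppose that $M=E[\ell]$. The module $\End(E[\ell])$ is self-dual and has at
most one composition factor of dimension $2$, so $M$ is self-dual. Taking
determinants gives $[K(\mu_\ell):K]\leq2$, whence $\ell\leq2D+1$.

Otherwise the composition factors of $E[\ell]$ are characters $\chi_1=M$ and
$\chi_2$, and $\chi_1\in\{1,\chi_1/\chi_2,\chi_2/\chi_1\}$. If $\chi_1$ or
$\chi_2$ is trivial, then $E$ or a $K$-isogenous curve has a rational point
of order $\ell$, and Merel's theorem \cite{Me} bounds $\ell$ in terms of $D$.

There remains the case $\chi_2=\chi_1^2$. Over $K(E[3])$ the curve is
semi-stable above $2$ \cite[IX, 4.7]{SGA}. Take a place of this field above
$2$; its residue field has $r\leq2^{48D}$ elements. The characteristic
polynomial of a Frobenius element has integer coefficients, and its roots
$\alpha,\beta$ have absolute values $\sqrt r,\sqrt r$ or $1,r$. The integer
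$(\alpha-\beta^2)(\beta-\alpha^2)$ is therefore non-zero and bounded in
terms of $D$. It is divisible by $\ell$.
\end{proof}

\begin{lem}\label{small}
For each $\ell$, the group $G$ contains a scalar $a$ and an element $g$ of
determinant $1$ such that the $\ell$-adic valuation of $(a-1)\det(g-1)$ is
bounded in terms of $\ell$ and $D$.
\end{lem}

\begin{proof}
For each algebraic number $j$ of degree at most $D$ choose a curve
$E_j/\Q(j)$ with invariant $j$. For $j\neq0,1728$ we take the fibre of one
fixed family over the $j$-line. The theorem of Cadoret and Tamagawa
\cite[Theorem 1.1]{CT}, applied to this family, gives an integer $I$ such
that the $\ell$-adic image of $E_j$ has index at most $I$ in
$\GL_2(\Z_\ell)$ for all but finitely many of these $j$. Such an image
contains the $I!$-th powers of the scalar $1+\ell$ and of
$\mathrm{diag}(1+\ell,(1+\ell)^{-1})$.

For each remaining $j$, the image contains an open subgroup of a Cartan
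subgroup, by Serre's open image theorem or by complex multiplication. Thus
every image contains a scalar and an element of determinant $1$, taken from
a fixed finite list of matrices none of whose eigenvalues is a root of
unity.

Finally, $E$ becomes isomorphic to $E_{j(E)}$ over an extension of $K$ of
degree at most $6$. So, in a suitable basis, $G$ contains the $(6D)!$-th
powers of these two matrices.
\end{proof}

\subsection{A point with large Galois group}
Let $P$ be a rational point of an elliptic curve $E$ in characteristic zero.
Write $\mathcal G_m$ for the group of automorphisms of the geometric points
of $\Omega_P[m]$ which are trivial on $\mu_m$ and have determinant $1$ on
$E[m]$. It is isomorphic to $(\Z/m)^2\rtimes\SL_2(\Z/m)$.

\begin{lem}\label{hilbert}
Given $m$ and a prime $\ell$, there are an elliptic curve $E/\Q$ with
multiplicative reduction at $\ell$ and a point $P\in E(\Q)$ such that the
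image of $G_\Q$ acting on $\Omega_P[m]$ contains $\mathcal G_m$.
\end{lem}

\begin{proof}
Consider the family $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$ with $P=(0,0)$. Every
elliptic curve over a field of characteristic zero, together with a non-zero
rational point, is a member of it.

In particular this holds for the curve $E_0:y^2=4x^3-g_2x-g_3$ over
$k=\CC(g_2,g_3)$, viewed over $k(E_0)$ with its generic point $P$. Here the
Galois group of $E_0[m]$ is $\SL_2(\Z/m)$. That of $[m]^{-1}(P)$ contains
all translations, since the covering $[m]$ is geometrically connected. As
$[m]^{-1}(P)$ is the torsor of splittings of $\Omega_P[m]$, the Galois group
of $\Omega_P[m]$ is $\mathcal G_m$.

So the Galois group of the generic member over $\Q(a_1,\dots,a_4)$ contains
$\mathcal G_m$. By Hilbert's irreducibility theorem, the same is true for an
$\ell$-adically dense set of points of $\Q^4$. Choose one congruent to
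$(1,0,0,0)$ modulo $\ell$. The reduction is then the nodal cubic
$y^2+xy=x^3$.
\end{proof}

\section{Applications}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{finite}]
There are finitely many archimedean places, so we may fix $v$. Take $B=A^t$,
and let $e$ be as in Theorem \ref{serre}. Let $\Sigma$ be the set of primes
$\ell$ such that $\ell-1$ divides $e$ or $B[\ell]^{N_v}\neq0$. It is finite
by Proposition \ref{torsion}.

For $\ell\in\Sigma$, choose $\sigma_0$ as in Proposition \ref{regular}, and
let $r_\ell$ be the valuation of the non-zero $\ell$-adic integer
\[
\bigl((1+\ell)^e-1\bigr)\det(\rho_\ell(\sigma_0)-1).
\]
Put $d=\prod_{\ell\in\Sigma}\ell^{r_\ell}$.

Let $\xi\in\ker\hat\pi_{m,v}$. By Proposition \ref{oneplace}, each primary
component $\xi_\ell\in H^1(K,B[\ell^n])$ of $\xi$ is pointwise trivial on
$N_v$. If $\ell\notin\Sigma$, some $e$-th power in $\Z_\ell^\times$ is not
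congruent to $1$ modulo $\ell$, and Lemma \ref{cohom}(i) gives $\xi_\ell=0$.
If $\ell\in\Sigma$, Lemma \ref{cohom}(ii) represents $\xi_\ell$ by a cocycle
killed by $\ell^{r_\ell}$. Hence $\xi$ is represented by a cocycle with
values in $B[g]$, where $g=\gcd(m,d)$.

If $\hat\psi_m(P)=0$, this applies to $\xi=\partial_m(P)$ by \eqref{forget}.
The image of $\xi$ under $[g]:B[m]\to B[m/g]$ is then zero. This image is
$\partial_{m/g}(P)$, so $P\in(m/g)B(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in\ker\hat\Psi_\ell$, and let $\ell^r$ be the exact power of $\ell$
dividing $d$. For $n\geq r$ choose $P_n\in A^t(K)$ congruent to $P$ modulo
$\ell^n$. Then $\hat\psi_{\ell^n}(P_n)=0$, so \eqref{kernel} shows that $P$
is divisible by $\ell^{n-r}$ in $A^t(K)\otimes\Z_\ell$. This module is
finitely generated, so $P=0$.
\end{proof}

\begin{rmq}
Likewise $\varprojlim\hat\pi_{\ell^n,v}$ is injective on the whole group
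$\varprojlim H^1(K,A^t[\ell^n])$, and in particular on the $\ell$-adic
Selmer group. Indeed, if $(\xi_n)$ is in its kernel, Theorem \ref{finite}
gives $\xi_{n-r}=0$ for all $n\geq r$. Also, since only the generic fibre
was used, Theorem \ref{main} holds on $\A^{t,\Gamma'}(S)\otimes\Z_\ell$ for
every orthogonal pair $\Gamma,\Gamma'$.
\end{rmq}

\subsection{The kernel at finite level for elliptic curves}

\begin{proof}[Proof of Theorem \ref{elliptic}(a)]
Let $D=[K:\Q]$ and suppose that $\hat\psi_m(P)=0$. Let $\ell^n$ divide $m$
exactly. By restriction $\hat\psi_{\ell^n}(P)=0$. By Proposition
\ref{allplaces}, the class $\xi=\partial_{\ell^n}(P)$ is pointwise trivial
on $N=\ker(\det\rho_\ell)$.

In particular its cocycles vanish on $\ker\rho_\ell$, so $\xi$ comes from
$H^1(G,E[\ell^n])$. If $\ell$ is large in terms of $D$, Lemma \ref{large}
gives $\xi=0$. For each of the finitely many other primes, Lemmas
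\ref{small} and \ref{cohom}(ii) represent $\xi$ by a cocycle killed by a
power of $\ell$ depending only on $\ell$ and $D$. Take for $d$ the product
of these powers, and conclude as for Theorem \ref{finite}.
\end{proof}

For (b) we use a variant of the groups with non-trivial local cohomology
considered by Dvornicich and Zannier \cite{DZ}. The additional point is to
find a trivialisation that is integral above $\ell$.

\begin{proof}[Proof of Theorem \ref{elliptic}(b)]
Write $q=\ell^k$ and $m=q^2$, and take $E$ and $P$ as in Lemma
\ref{hilbert}. Let $O$ be the ring of integers of the unramified quadratic
extension of $\Q_\ell$, with conjugation $x\mapsto\bar x$ and trace $\Tr$.
Identify $\Omega_P[m](\overline\Q)$ with $O/m\times\Z/m$, the second factor
being $\mu_m$.

\smallskip\noindent\emph{The field $K$.}
For $a\in O/q$ put
\[
\sigma_a(x,z)=\bigl(x+qa\bar x,\ z+q\Tr(ax)\bigr).
\]
Then $\sigma_a\sigma_b=\sigma_{a+b}$. The $\Z_\ell$-linear map
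$x\mapsto a\bar x$ has trace zero, so the $\sigma_a$ form a subgroup
$\Delta$ of $\mathcal G_m$. Let $K$ be the number field for which $G_K$ is
the inverse image of $\Delta$ in $G_\Q$. Then $G_K$ maps onto $\Delta$. The
points of $E[q]$ are rational over $K$ and $q\geq3$, so $E_K$ is semi-stable
away from $\ell$ \cite[IX, 4.7]{SGA}. Above $\ell$ it has multiplicative
reduction.

\smallskip\noindent\emph{The order of $P$.}
For the splitting $\lambda(x)=(x,0)$, formula \eqref{cocycle} gives
$\kappa(\sigma_a)(x)=q\Tr(ax)$. The coboundaries are the maps
$(a,x)\mapsto q\Tr(\beta a\bar x)$ with $\beta\in O$. The trace form is
perfect. So, for $j\in\Z$, the cocycle $j\kappa$ is a coboundary if and only
if some $\beta$ satisfies $jx\equiv\beta\bar x\pmod q$ for all $x$. Taking
$x=1$, and then $x$ with $x-\bar x$ a unit, we see that this happens exactly
when $q$ divides $j$. Hence $P$ has order $q$ in $E(K)/mE(K)$.

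\smallskip\noindent\emph{A section over $K$.}
Choose a set of representatives of $O/q$ in $O$, and let $r(y)$ be the
representative of $y\in O$. For every $i$, the congruence
$y\equiv y'\pmod{\ell^i}$ implies $r(y)\equiv r(y')\pmod{\ell^i}$. Define
$f:O\to\Z_\ell$ by $f(0)=0$ and
\[
f(x)=\Tr\bigl(x\,r(x/\bar x)\bigr)\qquad(x\neq0).
\]
If $x$ has valuation $i<2k$, its class modulo $m$ determines $x/\bar x$
modulo $\ell^{2k-i}$, and hence $f(x)$ modulo $m$. If $m$ divides $x$, it
divides $f(x)$. So $f$ induces a map $O/m\to\Z/m$. Clearly $f(jx)=jf(x)$ for
$j\in\Z$.

Replacing $x$ by $x+qa\bar x=x(1+qa\bar x/x)$ does not change $r(x/\bar x)$.
Therefore
\[
f(x+qa\bar x)=f(x)+q\Tr\bigl(a\bar x\,r(x/\bar x)\bigr)
\equiv f(x)+q\Tr(ax)\pmod m.
\]
Thus $s(x)=(x,f(x))$ commutes with $\Delta$. It defines a section over $K$
of $\Omega_P[m]\to E[m]$ which is a homomorphism on each cyclic subgroup.

\smallskip\noindent\emph{Integrality.}
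The group $\Eo[m]$ is flat, separated and quasi-finite over $S$, and
$\Omega_P[m]\to\Eo[m]$ is a $\mu_m$-torsor, hence finite. We claim that $s$
extends to a section of this torsor. This can be checked over the completed
local ring at each finite place $w$.

If $w\nmid\ell$, then $\Eo[m]$ is \'etale over this ring, hence normal, and
$s$ extends. If $w\mid\ell$, then $\Eo[m]$ is the disjoint union of a scheme
with empty special fibre and a finite flat subgroup $H$. As the reduction is
multiplicative, $H$ is an unramified form of $\mu_m$. Its geometric generic
fibre is cyclic, so $s$ is a homomorphism on it. Both $H$ and its inverse
image in $\Omega_P[m]$ have \'etale Cartier duals, so any homomorphism
between their generic fibres extends. This proves the claim.

Hence $s$ trivialises the $\gm$-torsor $\Omega_P$ over $\Eo[m]$. Its values
are torsion points, so it has norm $1$ at every place, and
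$\hat\psi_m(P)=0$.
\end{proof}

\subsection{Vanishing on torsion points}\label{annul}
Now $R$ is any Dedekind ring and $E$ is any elliptic curve over $K$. We
identify $E$ with its dual by the polarisation attached to $\Oc(0)$. The
proof in \cite{G1}, which follows \cite{Pa}, adjoins the points of order $6$
to the base. We use the same points, but collect them into a divisor defined
over $S$.

\begin{prop}\label{poincare}
Suppose that at each closed point $w$ of $S$ one of $\Gamma_w$, $\Gamma'_w$
is trivial. If $n$ is prime to $6$, then $\Pc$ is trivial on
$Z=\E^\Gamma[n]\times_S\E^{\Gamma'}[n]$.
\end{prop}

\begin{proof}
Put $X=\E^\Gamma\times_S\E^{\Gamma'}$. For a line bundle $M$ on $\E$, let
$\Lambda(M)$ be the line bundle on $X$ whose fibre at $(x,y)$ is
$M_{x+y}\otimes M_x^{-1}\otimes M_y^{-1}\otimes M_0$.

We first check that $\Pc\simeq\Lambda(\Oc_\E(0))$. Both bundles are
trivialised along the axes $x=0$ and $y=0$, and over $K$ there is an
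isomorphism between them respecting these trivialisations. Its divisor on the
smooth $S$-scheme $X$ is a combination of connected components of closed
fibres. A component that meets an axis has multiplicity zero. By hypothesis
every component meets an axis, so the isomorphism extends to $X$.

Each kernel $\E[j]=[j]^*(0)$ is an effective Cartier divisor on $\E$. Since
$W$ is a biextension,
\[
\Lambda(\Oc(\E[j]))\simeq([j]\times[j])^*\Pc\simeq\Pc^{\otimes j^2}.
\]
So the divisor $\Theta=\E[6]-\E[3]-\E[2]+\E[1]$ satisfies
$\Lambda(\Oc(\Theta))\simeq\Pc^{\otimes24}$.

The support of $\Theta$ does not meet $\E[n]$. Indeed, let
$\{a,b\}=\{2,3\}$. Over $S[1/a]$ the group $\E[a]$ is \'etale, so it is the
disjoint union of the zero section and a divisor $F$, and
$\Theta=[b]^*F-F$. Every geometric point of $F$ or of $[b]^*F$ has order
divisible by $a$, so is not killed by $n$. The two open sets $S[1/a]$ cover
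$S$.

Thus $\Oc(\Theta)$ is trivial on the group $\E[n]$, and $\Pc^{\otimes24}$ is
trivial on $Z$. So is $\Pc^{\otimes n}\simeq([n]\times\mathrm{id})^*\Pc$,
and $n$ is prime to $24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
By additivity we may assume that the order of $P$ is a power of a prime
$\ell$. Since $m\psi_m=0$, we may also assume that $\ell$ divides $m$.
Choose an integer $\varepsilon$ which is congruent to $1$ modulo the order
of $P$ and divisible by the prime-to-$\ell$ part of $m$. Then
$\Omega_P\simeq[\varepsilon]^*\Omega_P$, and $[\varepsilon]$ maps
$\E^\Gamma[m]$ into $\E^\Gamma[n]$, where $n$ is a power of $\ell$ which we
take large enough to kill $P$.

It therefore suffices to show that $\Pc$ is trivial on
$\E^\Gamma[n]\times_S\E^{\Gamma'}[n]$. This scheme is unchanged when
$\Gamma$ and $\Gamma'$ are replaced by their $\ell$-primary parts, and
Proposition \ref{poincare} applies to these.
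\end{proof}

\begin{exm}\label{five}
Let $K=\Q(\sqrt{-47})$ and $b=(9+\sqrt{-47})/2$. Then $(b)=\mathfrak p^5$,
where $\mathfrak p$ is a prime of norm $2$, which is not principal. The
curve
\[
E:\ y^2+(1-b)xy-by=x^3-bx^2
\]
has discriminant $b^5(b^2-11b-1)$, and split multiplicative reduction at
$\mathfrak p$ with $\Phi_{\mathfrak p}=\Z/25$. The point $P=(0,0)$ has order
$5$, with $2P=(b,b^2)$ and $3P=(b,0)$. It has non-singular reduction away
from $\mathfrak p$.

Let $\Gamma=\Gamma'$ be $5\Phi_{\mathfrak p}$ at $\mathfrak p$ and zero
elsewhere. This group is orthogonal to itself, and $P\in\E^\Gamma(S)$. Let
$L$ be the line bundle underlying $\Omega_P$. Write $L^{-1}=\Oc(F)$, where
$F$ is a divisor on $\E^\Gamma$ with generic fibre $(P)-(0)$. As
$L^{\otimes5}$ is trivial, $5F$ is the divisor of a constant multiple of
$\varphi=xy+y-x^2$, whose divisor on $E$ is $5(P)-5(0)$.

Now $\varphi(3P)/\varphi(2P)=-1/b$, so $(3P)^*F-(2P)^*F=-\mathfrak p$ as
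divisors on $S$. Since $L$ underlies an extension,
\[
P^*L\simeq(3P)^*L\otimes(2P)^*L^{-1}\simeq\Oc_S(\mathfrak p).
\]
This bundle is not trivial, and $P$ is a section of $\E^\Gamma[5]$. Hence
$\psi_5(P)\neq0$ in $\pic(\E^\Gamma[5])$.
\end{exm}

\end{document}
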